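\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\gra{\operatorname{graph}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\be{\beta}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Nb{\overline{\mathbb N}}
\def\Mg{\mathcal M_{\gra}}
\def\Ms{\mathcal M_{\rm sym}}
\def\n{\mathbf n}

\begin{document}
\title[Derived sets and graphs]{Derived sets of Salem numbers, Pisot numbers and Mahler measures of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKee and Smyth showed that the limit points of the Salem numbers defined by graphs are Pisot numbers. We describe all the derived sets of this set of Salem numbers, and do the same for the Mahler measures of all graphs, with no condition on the spectrum. In both cases we find the least element of the $k$-th derived set for every $k$: Bertin's small limit points of Pisot numbers turn out to be optimal for graphs. For Mahler measures of arbitrary integer symmetric matrices and large $k$, we find the least element to within $2/k$ if $k$ is even, and to within $1$ if $k$ is odd.
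\end{abstract}
\maketitle

\section{Introduction}

When a path in a graph is made longer and longer, the Mahler measure of the graph converges. A graph with many long paths therefore gives a limit point of high order. In this paper we show that all limit points arise in this way, and find exactly how small a limit point of given order can be.

Let $S$ be the set of Pisot numbers and $T$ the set of Salem numbers. For a real set $Z$, put $Z^{(0)}=Z$, and let the {\em derived set} $Z^{(k+1)}$ be the set of limit points of $Z^{(k)}$.

A {\em graph with $k$ tails} consists of a finite graph, its {\em core}, and $k\geq0$ rays (one-way infinite paths), the endvertex of each ray being joined to one vertex of the core. The core can always be enlarged along the tails. Outside $[-2,2]$, the adjacency operator of such a graph $G$ on $\ell^2$ has only finitely many eigenvalues and no other spectrum. Writing these eigenvalues, with multiplicity, as $y_i+1/y_i$ with $|y_i|>1$, we define the {\em Mahler measure}
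\[
M(G)=\prod_i|y_i|.
\]
For finite graphs this is the definition of \cite{MS1}. We call $G$
\begin{itemize}
\item {\em cyclotomic} if $M(G)=1$;
\item {\em reduced} if none of its components is cyclotomic;
\item a {\em Salem graph} if it is connected, and either has just one eigenvalue outside $[-2,2]$, or is bipartite and has just two.
\end{itemize}
Let $\Mg$ be the set of Mahler measures of all finite graphs. The measure $\tau$ of a finite Salem graph is a Salem number unless $\tau+1/\tau\in\Z$, and these Salem numbers form the set $T_{\gra}$.

Boyd \cite{Bo1} conjectured that every limit point of $T$ lies in $S$. The main theorem of McKee and Smyth \cite{MS1} says that $S_{\gra}:=T_{\gra}^{(1)}$ lies in $S$, and that $T_{\gra}\cup S_{\gra}$ is closed. To state our refinement, let $\be_1=1.3247\cdots$ be the real zero of $z^3-z-1$, and put
\[
\be_{2m}=\frac{m+\sqrt{m^2+4}}2,\qquad \be_{2m+1}=m+1\qquad(m\geq1).
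\]

\begin{theorem}\label{T-main}
Let $k\geq1$.
\begin{enumerate}
\item[(a)] $T_{\gra}^{(k)}$ is the set of Mahler measures of Salem graphs with at least $k$ tails, and these are Pisot numbers. Likewise $\Mg^{(k)}$ is the set of Mahler measures of reduced graphs with at least $k$ tails.
\item[(b)] Each point of either set is a limit from both sides of the preceding derived set.
\item[(c)] $\min T_{\gra}^{(k)}=\min S_{\gra}^{(k-1)}=\min\Mg^{(k)}=\be_k$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C-order}
The closure of $\Mg$ consists of Mahler measures of monic integer polynomials in one variable. This closure, $T_{\gra}\cup S_{\gra}$ and $S_{\gra}$ are all order-isomorphic to $S$.
\end{corollary}

Little is gained by allowing signs, loops and weights. Let $\Ms\supset\Mg$ be the set of Mahler measures, defined by the same formula, of all integer symmetric matrices.

\begin{theorem}\label{T-sym}
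For all sufficiently large $k$ we have
\[
\sqrt{\lfloor k^2/4\rfloor}\leq\min\Ms^{(k)}\leq\be_k .
\]
\end{theorem}

The main new point is the lower bound in Theorem \ref{T-main}(c). Bertin \cite{Be} showed that $\be_k\in S^{(k-1)}$. McKee and Smyth \cite[Section 9]{MS1} obtained her numbers from trees, recording them as the smallest known elements of these derived sets. They also observed that $k$ lengthening paths give a point of $T_{\gra}^{(k)}$, and that Bertin's numbers are approached from both sides. By results of Siegel, Dufresnoy and Pisot, and Grandet-Hugot (see \cite{BDGPS}), $\be_k=\min S^{(k-1)}$ for $k\leq3$. For general $k$, Boyd \cite{Bo2} gave a lower bound for $\min S^{(k)}$ of order $\sqrt k$, whereas $\be_k\sim k/2$.

The part of $\Mg$ below $\be_2$ was found in \cite{MS1,CMS}, and the part of $\Ms$ below $1.3$ in \cite{MS3}. Smyth \cite{Sm2} constructed closed sets of Mahler measures using polynomials in several variables. Recently T.~A.~Salem proved that limit points of ``uniformly tame'' families of Salem numbers are Pisot numbers; see Rubin \cite[Section 1.5 and Proposition 2.2]{Ru}. That result is about the first derived set, and does not locate the higher ones.

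We do not prove Boyd's conjecture. Nor do we decide whether $\be_k$ is the least element of $S^{(k-1)}$ for $k\geq4$, or of $\Ms^{(k)}$.

Parts (a) and (b) of Theorem \ref{T-main} are proved in Section \ref{S-derived}, by extending the compactness argument of \cite{MS1}. Part (c) is proved in Section \ref{S-least}, and Theorem \ref{T-sym} in Section \ref{S-sym}. In Section \ref{S-powers} we show that the bound in (c) is asymptotically attained by the powers of every Pisot number.

\section{Lemmas on graphs with tails}

It is convenient to allow the adjacency matrix of the core to be any integer symmetric matrix, and we then speak of a {\em weighted graph}. Tails are never weighted, and ``graph'' on its own means simple graph. The reduction to the core below is standard; see Golinskii \cite{Go} for spectra of graphs with tails, and Childs and Gosset \cite{CG} for their scattering matrices.

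By the min-max principle, passing to an induced subgraph does not increase the Mahler measure. The number of eigenvalues greater than $2$ is the largest such number for a finite induced subgraph, and it is at most $r$ if some $r$ vertices can be deleted to leave a cyclotomic graph. The same holds for eigenvalues less than $-2$. The spectral radius of a connected noncyclotomic graph is an eigenvalue, its {\em index}, and has a positive eigenvector.

Smith \cite{Smi} showed that every finite connected cyclotomic graph is an induced subgraph of a cycle, of some $\tilde D_n$, or of one of $\tilde E_6,\tilde E_7,\tilde E_8$. These last three have at most $9$ vertices. So the infinite ones are the ray, the {\em line} (two-way infinite path), and $D_\infty$, a ray with two leaves added at its endvertex. Every noncyclotomic weighted graph has measure greater than $1.17$, by \cite{MS3}.

For a function $f$ of $u=e^{i\phi}$ we write
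\[
M(f)=\exp\Big(\frac1\pi\int_0^\pi\log|f|\,d\phi\Big).
\]
For a nonzero integer polynomial this is its Mahler measure, which is at least the modulus of its first and of its last nonzero coefficient. We shall often use the inequality
\begin{equation}\label{E-super}
M(f+g)\geq M(f)+M(g)\qquad(f,g\geq0),
\end{equation}
obtained by applying the arithmetic-geometric mean inequality to $f/(f+g)$ and $g/(f+g)$.

Throughout, $x=u+1/u$ and $\delta=1/u-u$. Let $G$ have $k$ tails and core $K$, with matrix $A$. Let $E$ be the $|K|\times k$ matrix whose $j$th column is the indicator of the vertex carrying the $j$th tail. Put
\[
N=xI-A-uEE^T,\qquad L=\det(uN),\qquad U=I-\delta E^TN^{-1}E .
\]
We add the subscript $G$ when necessary. Note that $L\in\Z[u]$, that $L(0)=1$, and that $U$ is regular at $0$.

\begin{lemma}\label{L-core}
For a weighted graph $G$ with tails we have $M(G)=M(L)$. The matrix $U$ is symmetric, and is unitary for $|u|=1$. Every minor $\Delta$ of $U$ satisfies $L\Delta\in\Z[u]$.
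\end{lemma}

\begin{proof}
For $0<|u|<1$ the resolvent of a ray at $x$ has entry $u$ at the endvertex. So $N$ is the Schur complement on $K$ of $x-A_G$, where $A_G$ is the adjacency operator. Thus the nullity of $N$ is the multiplicity of $x$ as an eigenvalue of $G$. It is also the order of vanishing of $L$, because $dN/du$ is negative definite for real $u$ with $0<|u|<1$. Jensen's formula now gives $M(G)=M(L)$.

For $|u|=1$ we have $N^*-N=-\delta EE^T$. Hence $g=E^TN^{-1}E$ satisfies $g-g^*=-\delta g^*g$, and $U^*U=(I+\delta g^*)(I-\delta g)=I$. Finally, $U$ is the Schur complement of $N$ in
$\left(\begin{smallmatrix}N&E\\ \delta E^T&I\end{smallmatrix}\right)$, so $\Delta\det N$ is a minor of this matrix and lies in $\Z[u,1/u]$.
\end{proof}

\begin{lemma}\label{L-smyth}
Suppose that $f\in\Q(u)$ has modulus $1$ on the unit circle and is not of the form $\pm u^e$. Then $f$ has a finite nonzero pole, and the minimal polynomial over $\Z$ of any such pole has measure at least $\be_1$.
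\end{lemma}

\begin{proof}
We have $f(u)f(1/u)=1$, and the only Laurent polynomials with this property are the $\pm u^e$. The reciprocal of a pole is a zero, and so is not a conjugate of that pole. Smyth \cite{Sm1} proved that a nonzero algebraic number not conjugate to its reciprocal has measure at least $\be_1$.
\end{proof}

\begin{lemma}\label{L-pisot}
A Salem graph with at least one tail has a Pisot number as its measure. A connected noncyclotomic graph with exactly one tail has measure at least $\be_1$.
\end{lemma}

\begin{proof}
Let the index be $y+1/y$, with $y>1$. As $N^{-1}$ is a block of the resolvent of $G$, and the index has a positive eigenvector, $U_{11}$ has a pole at $1/y$. It has none on the unit circle, so the algebraic integer $y$ has no conjugate there. For a Salem graph the only zeros of $L$ in $|u|<1$ are $1/y$ and, in the bipartite case, $-1/y$. So $M(G)$, which is $y$ or $y^2$ respectively, is a Pisot number. If there is just one tail, Lemma \ref{L-smyth} applies to $U_{11}$.
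\end{proof}

Let $\Nb=\{2,3,\dots,\infty\}$, with its usual compact topology. Suppose that $s$ disjoint pairs of tails of $G$ have been chosen. For $\n\in\Nb^s$, form $G(\n)$ by replacing the $i$th pair, whenever $n_i<\infty$, by a path of $n_i$ vertices whose endvertices are joined to the vertices that carried the two tails. Let $W$ be the $k\times k$ matrix with $u^{n_i+1}$ in the two off-diagonal positions belonging to the $i$th pair, and zeros elsewhere. Here $u^\infty=0$.

\begin{lemma}\label{L-join}
For a weighted graph $G$ we have $M(G(\n))=M\big(L\det(I+UW)\big)$. This is a continuous function of $\n\in\Nb^s$.
\end{lemma}

\begin{proof}
A path of $n$ vertices has polynomial $(1-w^2)/(1-u^2)$, where $w=u^{n+1}$, and the block of its resolvent at the two endvertices is
\[
uI+\frac{\delta}{1-w^2}\begin{pmatrix}-w^2&w\\ w&-w^2\end{pmatrix}.
\]
Eliminating the new paths therefore replaces $N$ by $N-\delta EW(I+W)^{-1}E^T$, which has determinant $\det N\det(I+UW)/\det(I+W)$. If $s'$ of the $n_i$ are finite, it follows that
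\[
(1-u^2)^{s'}L_{G(\n)}=L\det(I+UW).
\]
The right side is a fixed polynomial in $u$ and the $u^{n_i+1}$. So it varies continuously with $\n$, locally uniformly in $|u|<1$. It equals $1$ at $0$, and has at most $2|K|$ zeros in the disc, since deleting $K$ leaves only paths and rays. By Hurwitz's Theorem the product of the moduli of these zeros is continuous.
\end{proof}

\section{The derived sets}\label{S-derived}

\begin{lemma}\label{L-twosided}
Let $G$ be a connected noncyclotomic graph with $k\geq1$ tails. Then $M(G)$ is a limit, from both sides, of measures of connected noncyclotomic graphs with $k-1$ tails. If $G$ is a Salem graph, these may be taken to be Salem graphs.
\end{lemma}

\begin{proof}
Form $G_n^-$ by cutting one tail down to $n$ vertices, and $G_n^+$ by adding two leaves at the last of these. By Lemma \ref{L-join}, applied to the disjoint union of $G$ with a ray or with $D_\infty$, we have $M(G_n^\pm)\to M(G)$. The graph $G_n^-$ is a proper induced subgraph of $G$, so it has smaller index and smaller measure. If $G$ is a Salem graph then so is $G_n^-$ for large $n$.

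For $G_n^+$, the term $u$ contributed to $N$ by the tail is replaced by
\begin{equation}\label{E-mplus}
m_n(u)=u\,\frac{1+u^{2n}}{1+u^{2n+2}},
\end{equation}
as follows from $m_0=2/x$ and $m_{n+1}=1/(x-m_n)$. Call the new matrix $N^+$. For $0<u<1$, the numbers of eigenvalues of $G$ and $G_n^+$ exceeding $x$ are the numbers of negative eigenvalues of $N$ and $N^+$. Since $m_n(u)>u$, no eigenvalue greater than $2$ decreases on passing to $G_n^+$. The index strictly increases, because at the index of $G$ the matrix $N$ has a positive null vector. Both matrices decrease as $u$ increases to $1$, and they agree at $u=1$, so the two graphs have equally many eigenvalues greater than $2$. As $m_n$ is odd, the eigenvalues less than $-2$ likewise keep their number and do not decrease in modulus. Thus $M(G_n^+)>M(G)$, and $G_n^+$ is a Salem graph if $G$ is.
\end{proof}

For finite Salem graphs, the next result is in \cite[Section 3]{MS1}.

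\begin{proposition}\label{P-bounded}
For a reduced graph $G$ with tails and with $M(G)\leq B$, the degrees and the number of vertices of degree other than $2$ are bounded in terms of $B$.
\end{proposition}

\begin{proof}
The spectral radius is at most $B+1$, so the degrees are at most $(B+1)^2$. There cannot be more than $\log B/\log1.17$ disjoint, mutually nonadjacent, noncyclotomic induced subgraphs. In particular we may assume that $G$ is connected.

Call a vertex of degree at least $3$ {\em heavy} if the ball of radius $9$ about it is noncyclotomic. By the previous paragraph there are boundedly many heavy vertices. If $v$ has degree at least $3$ and is not heavy, its ball is not all of $G$, and so has at least $10$ vertices. By Smith's list, $v$ has degree $3$ and is adjacent to two leaves. Delete these leaves for every such $v$, so that $v$ itself becomes a leaf. In the connected graph that remains, only heavy vertices have degree at least $3$. Its number of leaves is thus at most $2$ or at most the sum of the degrees of the heavy vertices, and the result follows.
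\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}(a) and (b)]
For $k\geq0$ let $\mathcal M_k$ and $\mathcal T_k$ be the sets of measures of reduced graphs, and of Salem graphs, with at least $k$ tails. The empty graph counts as reduced. By Lemma \ref{L-twosided}, each point of $\mathcal M_{k+1}$ is a two-sided limit of $\mathcal M_k$, and similarly for $\mathcal T_{k+1}$.

Conversely, let $G_j$ be reduced graphs with at least $k$ tails whose measures are distinct and converge to $\mu$. Each $G_j$ consists of its vertices of degree other than $2$, together with paths joining them and tails leaving them. By Proposition \ref{P-bounded} we may pass to a subsequence in which the pattern of paths and tails is fixed, and each path has length either constant or tending to infinity. Then $G_j=G(\n_j)$ for a fixed $G$ with $s$ pairs of tails and at least $k$ unpaired tails, and $\n_j\to(\infty,\dots,\infty)$. The measures are distinct, so $s\geq1$. By Lemma \ref{L-join}, $\mu=M(G)$.

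Every component of $G$ has a vertex of degree other than $2$. So an infinite cyclotomic component is a ray or $D_\infty$, and has just one tail. That tail must be paired, since $G_j$ is reduced. Its partner cannot also lie in a cyclotomic component, for then joining the two would give a cyclotomic component of $G_j$. Deleting the cyclotomic components of $G$ therefore leaves at least $k+s$ tails, and $\mu\in\mathcal M_{k+1}$.

If the $G_j$ are Salem graphs, we may assume that all or none are bipartite. Each finite induced subgraph of $G$ is an induced subgraph of $G_j$ for large $j$. Hence $G$ has only one noncyclotomic component, this component is a Salem graph, and $\mu\in\mathcal T_{k+1}$.

Thus $\mathcal M_k^{(1)}=\mathcal M_{k+1}$ and $\mathcal T_k^{(1)}=\mathcal T_{k+1}$. Repeated use of Lemma \ref{L-twosided} shows that $\mathcal M_0$ is the closure of $\Mg$, and that $\mathcal T_0$ is the closure of the set of measures of finite Salem graphs. The latter set differs from $T_{\gra}$ by a set with no limit points. With Lemma \ref{L-pisot}, this completes the proof.
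\end{proof}

\section{Lemmas on deleting a vertex}

Let $v$ be a vertex of a connected graph $G$ with tails. The components of $G-v$ are the {\em branches} at $v$. For a union $H$ of branches, choose a core of $H$ containing all the neighbours of $v$ in $H$, let $\mathbf a$ be the indicator vector of these neighbours, and put
\[
m_H=\mathbf a^TN_H^{-1}\mathbf a .
\]
For small $u$ this equals $\langle(x-A_H)^{-1}\mathbf a,\mathbf a\rangle$. So it does not depend on the core, and is additive over branches. Part (i) of the next lemma is of the same kind as the step-by-step sum rules for Jacobi matrices of Killip and Simon \cite{KS}. Integrality enters in part (iii).

\begin{lemma}\label{L-vertex}
\begin{enumerate}
\item[(i)] $M(G)=M(G-v)\,M(x-m_{G-v})$.
\item[(ii)] $M(x-c-m_H)\geq1$ for every $c\in\Z$.
\item[(iii)] If $H$ has $l$ tails, then $\Im m_H\geq0$ for $0<\phi<\pi$, and
\[
M(\Im m_H)\geq\frac{l}{2M(H)^2}.
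\]
\end{enumerate}
\end{lemma}

\begin{proof}
Taking a Schur complement gives $L_G=uL_{G-v}(x-m_{G-v})$, and so (i). In the same way, $M(H)M(x-c-m_H)$ is the measure of the weighted graph on $H\cup\{v\}$ with diagonal entry $c$ at $v$. This is at least $M(H)$, giving (ii).

For (iii), put $\psi=N_H^{-1}\mathbf a$, and let $w_1,\dots,w_l$ be the vertices carrying the tails. On the unit circle $m_H=\psi^*N_H^*\psi$, so that
\[
\Im m_H=\sin\phi\,\sum_{j=1}^l|\psi_{w_j}|^2 .
\]
Each $L_H\psi_{w_j}$ is an integer polynomial. It is not zero: every branch contains a neighbour of $v$, so the expansion $N_H^{-1}=\sum_{r\geq0}x^{-r-1}(A+uEE^T)^r$ shows that $\psi_{w_j}>0$ for small $u>0$. Hence $M(\psi_{w_j})\geq1/M(H)$. Now use (\ref{E-super}) and $M(\sin\phi)=1/2$.
\end{proof}

We also need some facts about the increasing sequence $\be_k$, which begins
\[
1.324\cdots,\quad 1.618\cdots,\quad 2,\quad 2.414\cdots,\quad 3,\quad 3.302\cdots.
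\]

\begin{lemma}\label{L-beta}
\begin{enumerate}
\item[(i)] $\be_k\geq\lceil k/2\rceil$ for $k\geq1$, and $\be_k\leq(k+1)/2$ for $k\geq3$.
\item[(ii)] $\be_{k+2}\leq\be_k+1$ and $\be_{k+2}^2\leq\be_k^2+k+2$ for $k\geq1$.
\item[(iii)] $\be_{a+b}\leq\be_a\be_b$ for $a,b\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate for odd $k$. For even $k$ they follow from $\be_{2m}=m+\be_{2m}^{-1}$ and $\be_{2m}^2=m^2+2-\be_{2m}^{-2}$. For (iii) take $a\leq b$. By (ii) it is enough that $(\be_a-1)\be_b\geq\lceil a/2\rceil$. This holds for $a\geq3$ by (i), for $a=2$ because $(\be_2-1)\be_2=1$, and for $a=1$ when $b\geq6$. For $b\leq5$ we have $\be_{b+1}/\be_b<1.25<\be_1$.
\end{proof}

\section{The least elements of the derived sets}\label{S-least}

\begin{proposition}\label{P-lower}
A connected noncyclotomic graph $G$ with $k\geq1$ tails has $M(G)\geq\be_k$.
\end{proposition}

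\begin{proof}
We use induction on $k$, the case $k=1$ being in Lemma \ref{L-pisot}.

Let $k=2$. The two tails and a shortest path between them form an induced line. Some other vertex $v$ is adjacent to this line, and we may delete everything except the line and $v$. The neighbours of $v$ lie among three consecutive vertices, and the resolvent of the line has entries $u^{|i-j|+1}/(1-u^2)$. So $u(1-u^2)(x-m_{G-v})$ is one of
\[
1-u^2-u^4,\quad 1-2u^2-2u^3-u^4,\quad 1-2u^2-3u^4,\quad 1-3u^2-4u^3-3u^4 .
\]
The first has measure $\be_2$, the second has a zero in $(0,3/5)$, and the others have measure at least $3$. Thus $M(G)\geq\be_2$.

Now let $k\geq3$. After deleting finitely many vertices, we may assume that no proper connected induced subgraph of $G$ has $k$ tails. Then each vertex $v$ has at least two branches, and each branch has a tail. A branch with one tail consists only of a shortest route from $v$ to that tail and along it. A cyclotomic branch with more than one tail is a line. The vertex $v$ cannot have two nonadjacent neighbours on such a line, as the vertices between them could be deleted. So a branch that is cyclotomic or has just one tail is of one of the following types, which we call {\em small}.
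\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|l|}\hline
\text{Type}&\text{Branch, and neighbours of $v$ in it}& m_H\\ \hline
\rm I&\text{ray, its endvertex}&u=\cos\phi+i\sin\phi\\
\rm II&\text{line, one vertex}&u/(1-u^2)=i/(2\sin\phi)\\
\rm III&\text{line, two adjacent vertices}&2u/(1-u)=-1+i\cot(\phi/2)\\ \hline
\end{array}
\]
Every other branch is {\em large}: it is noncyclotomic and has between $2$ and $k-1$ tails. By induction and Lemma \ref{L-beta}(iii), a nonempty union of large branches with $l$ tails in all has measure at least $\be_l$. Let $k_0$ be the number of tails in the small branches at $v$. In each case below we assume that no vertex satisfies an earlier case. Recall that $M(G)\geq(k+1)/2$ is always enough.

\medskip
{\em Case 1: some $v$ has at least two large branches.} Divide them into two nonempty unions, with $k_1\leq k_2$ tails and measures $M_1,M_2$. Put $P=M_1M_2$. Then $M(G)\geq P\geq\be_{k_1+k_2}$. By Lemma \ref{L-vertex} and (\ref{E-super}), we also have
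\begin{equation}\label{E-two}
M(G)\geq P\Big(\frac{k_0}2+\frac{k_1}{2M_1^2}+\frac{k_2}{2M_2^2}\Big)\geq\frac{k_0P}2+\sqrt{k_1k_2}.
\end{equation}
If $k_0=0$ the first bound suffices. If $k_0\geq2$ then, since $P>2$, (\ref{E-two}) gives $M(G)\geq P+k_0\geq\be_k$. If $k_0=1$, we average the two bounds with weights $\frac14$ and $\frac34$. As $\frac58\be_2>1$, this gives
\[
M(G)\geq\tfrac58P+\tfrac34\sqrt{k_1k_2}\geq\be_{k_2}+\tfrac34\sqrt{k_1k_2}.
\]
For $k_2\leq3$ the last two terms are at least $(k_2+1)/2$ and $(k_1+1)/2$. For $k_2\geq4$ they are at least $k_2/2$ and $\frac34\max(k_1,2\sqrt{k_1})\geq k_1/2+1$. Either way $M(G)\geq(k+1)/2$.

\medskip
{\em Case 2: some $v$ has no large branch.} Let it have $a,b,c$ branches of types I, II, III. Then $k=a+2b+2c$ and $M(G)=M(h)$, where
\[
h=x-au-\frac{bu}{1-u^2}-\frac{2cu}{1-u}.
\]
If $c=0$ then, with $z=u^{-2}$,
\begin{equation}\label{E-star}
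z(z-1)uh=z^2-(a+b)z+a-1 .
\end{equation}
For $a=0$ this has the zero $\be_k$. For $a\geq1$ its value at $z=(k+1)/2$ is $(a-1)(1-z/2)\leq0$, so it has a zero that is at least $(k+1)/2$.

Now let $c\geq1$. We have
\[
\Re h=c+(2-a)\cos\phi,\qquad -\Im h=a\sin\phi+\frac{b+2c+2c\cos\phi}{2\sin\phi},
\]
and we use the formula $M(p+q\cos\phi)=\frac12\big(p+\sqrt{p^2-q^2}\big)$, valid for $p\geq|q|$.
\begin{itemize}
\item If $b\geq1$, then $M(\Im h)\geq\frac12\big(a+b+2c+\sqrt{b^2+4bc}\big)\geq(k+1)/2$.
\item If $b=0$ and $a\geq2$, then $-\Im h=\cot(\phi/2)(a+c-a\cos\phi)$. This has measure $\frac12\big(a+c+\sqrt{c^2+2ac}\big)\geq(k+1)/2$.
\item If $b=0$ and $a=1$, then $u(1-u)h=1-u-2cu^2$, so $M(h)\geq2c\geq\be_k$.
\item If $a=b=0$ and $c=2$, then $u(1-u)h=(1+u)(1-2u-u^2)$, so $M(h)=\be_4$.
\item If $a=b=0$ and $c\geq3$, then (\ref{E-super}) gives $M(h)^2\geq M(3+2\cos\phi)^2+c^2>c^2+2>\be_k^2$.
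\end{itemize}

\medskip
From now on every vertex $v$ has exactly one large branch $H$. Let $H$ have $k_1=k-k_0\geq2$ tails and measure $M_1\geq\be_{k_1}$.

\medskip
{\em Case 3: some $v$ has $k_0\geq3$.} As in (\ref{E-two}),
\[
M(G)\geq\frac{k_0M_1}2+\frac{k_1}{2M_1}.
\]
If $k_1=2$ this is at least $k_0\be_2/2+1/\be_2>(k_0+3)/2=(k+1)/2$. If $k_1\geq3$ then $M_1\geq\max(2,k_1/2)$. So $M_1+k_1/(2M_1)\geq1+k_1/2$, and
\[
M(G)\geq(k_0-2)+1+k_1/2\geq(k+1)/2 .
\]

\medskip
{\em Case 4: some $v$ has $k_0=2$.} If $v$ has two branches of type I and only one neighbour $w$ in $H$, then $w$ has a branch of type II, and we use $w$ instead of $v$. So the small branches contribute $\rho+i\eta$ to $m_{G-v}$, where $(\rho,\eta)$ is one of
\[
\big(0,\,1/(2\sin\phi)\big),\qquad\big(-1,\,\cot(\phi/2)\big),\qquad(x,\,2\sin\phi),
\]
and in the last case $v$ has $d\geq2$ neighbours in $H$. In each case $M(\eta)=1$, and
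\[
|x-m_{G-v}|^2=\eta^2+2\eta\,\Im m_H+|x-\rho-m_H|^2 .
\]
By Lemma \ref{L-vertex} and (\ref{E-super}),
\[
M(G)^2\geq M_1^2+k_1+R^2,\qquad\text{where }R=M_1M(x-\rho-m_H).
\]
In the first two cases $R\geq M_1\geq\be_2$, by Lemma \ref{L-vertex}(ii). In the third, $R$ is the measure of the polynomial $L_Hm_H=du+\cdots$, so $R\geq2$. Thus $M(G)^2\geq\be_{k_1}^2+k_1+2\geq\be_k^2$, by Lemma \ref{L-beta}(ii).

\medskip
{\em Case 5: every vertex has $k_0=1$.} Let $K$ be the subgraph induced by the vertices of degree at least $3$. Take $v\in K$, and a neighbour $w$ of $v$ in its large branch. The branch at $w$ containing $v$ is not of type I, so the other one is. If $w$ had degree $2$, the branch at $v$ containing $w$ would then be a ray. Hence $w\in K$.

It follows that $G$ consists of $K$ with one tail at each vertex, and that $K$ is connected, with $k$ vertices and all its degrees $d_v\geq2$. If $A$ is its adjacency matrix, then $L_G=\det(I-uA)$. So $M(G)$ is the product of those singular values of $A$ that exceed $1$.

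Build an independent set $J$ in $K$ by starting from any vertex and, for as long as possible, adding a vertex at distance exactly $2$ from the set already chosen. At the end, every vertex is in $J$ or adjacent to it. The first vertex chosen accounts for $d_v+1$ vertices, and each later one for at most $d_v$ new ones. So
\begin{equation}\label{E-greedy}
k\leq1+\sum_{v\in J}d_v\leq1+2\sum_{v\in J}(d_v-1).
\end{equation}
Let $C$ be the submatrix of $A$ with rows outside $J$ and columns in $J$, and let $\sigma_1^2,\dots,\sigma_{|J|}^2$ be the eigenvalues of $C^TC$. Their sum is $\sum_{v\in J}d_v$. Compress $A$ to the span of the right and left singular vectors of $C$ with $\sigma_i>1$. Since $J$ is independent, the compression has the form
$\left(\begin{smallmatrix}0&\Sigma\\ \Sigma&*\end{smallmatrix}\right)$, where $\Sigma$ is the diagonal matrix of these $\sigma_i$. Its singular values are at most the corresponding ones of $A$, so its determinant has modulus at most $M(G)$. By (\ref{E-greedy}),
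\[
M(G)\geq\prod_i\max(1,\sigma_i^2)\geq1+\sum_i(\sigma_i^2-1)=1+\sum_{v\in J}(d_v-1)\geq\frac{k+1}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}(c)]
By Proposition \ref{P-lower} and Lemma \ref{L-beta}(iii), a reduced graph with at least $k$ tails has measure at least $\be_k$. Equality holds for the following trees from \cite{MS1}, which are Salem graphs because deleting one vertex makes them cyclotomic. For $k=1$, join a vertex to an endvertex of each of a one-vertex path, a two-vertex path and a ray. For $k\geq2$, write $k=a+2b$ with $a\in\{0,1\}$, and give a vertex $a$ branches of type I and $b$ of type II. By (\ref{E-star}) the measure is $\be_k$. Now apply part (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-order}]
The first statement follows from Theorem \ref{T-main}(a) and Lemma \ref{L-core}, on reversing the coefficients of $L$. For the second we follow Boyd and Mauldin \cite{BM}. They showed that $S$ has order type $\sum_{n\geq1}a_n$, where $a_0=1$ and $a_{n+1}=a_n\omega+1+(a_n\omega)^*$, the star denoting reversal.

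Let $Z$ be one of our three countable closed sets. Suppose that a bounded interval has its endpoints outside $Z$ and contains exactly one point of $Z^{(n)}$. By Theorem \ref{T-main}(b) and induction, it meets $Z$ in a set of type $a_n$. Also $\min Z^{(n)}$ is isolated in $Z^{(n)}$ by (b), and tends to infinity by (c). Cutting the real line just above each of these minima, for $n\geq1$, divides $Z$ into sets of types $a_1,a_2,\dots$.
\end{proof}

\section{Integer symmetric matrices}\label{S-sym}

For weighted graphs the positivity used in Lemma \ref{L-vertex}(iii) is lost. Instead we count the nonzero minors of $U$. Two results of McKee and Smyth reduce the problem to weighted graphs with tails.
\begin{itemize}
\item A noncyclotomic integer symmetric matrix has a noncyclotomic principal submatrix of order at most $10$ (\cite{MS3}).
\item A connected cyclotomic integer symmetric matrix of order greater than $16$ is, up to sign and conjugation by a signed permutation matrix, a principal submatrix of one of the matrices called $T_{2r}$, $C_{2r}^{++}$, $C_{2r}^{+-}$ in \cite{MS2}. The vertices of these come in pairs, arranged along a cycle or a path. Each pair is joined to the next by the block $\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$, and the only other nonzero entries lie within the two end pairs of the path.
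\end{itemize}

\begin{lemma}\label{L-families}
For each $B$ there is a finite list of weighted graphs $G$, each with all its tails paired and with $M(G)\leq B$, such that every element of $\Ms\cap[1,B]$ is of the form $M(G(\n))$.
\end{lemma}

\begin{proof}
Take an integer symmetric matrix of measure at most $B$. Its spectral radius is at most $B+1$, so its entries and degrees are bounded. Choose a maximal family of disjoint, mutually nonadjacent, noncyclotomic sets of at most $10$ vertices. Their union, together with its neighbours, is a set $Z$ of bounded size whose complement is cyclotomic. We may discard the components of the complement that are not adjacent to $Z$, leaving boundedly many.

Consider a component of order greater than $16$. It occupies consecutive pairs, using one or both vertices of each. Mark the pairs containing a neighbour of $Z$, and the first and last occupied pairs, if there are any. The unmarked pairs form boundedly many runs. If both vertices $p,q$ of an unmarked pair are used, then the preceding pair is coupled only to the vector $p+q$, and the following pair only to $p-q$. So we may replace $\{p,q\}$ by two copies, one joined only backwards and the other only forwards. This merely adds two zero eigenvalues. Do this at the first and last such pairs of each run, and discard the cyclotomic component between them.

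What remains is a bounded matrix together with boundedly many paths, whose edges have weight $\pm1$. By changing the signs of vertices we make all edges of each path positive except possibly the first, which we put into the core. This gives a finite list of weighted graphs $G$ with the required property, except perhaps for $M(G)\leq B$.

For each such $G$, the set of $\n$ with $M(G(\n))\leq B$ is compact, by Lemma \ref{L-join}. Each of its points $\n_0$ has an open neighbourhood consisting of the $\n$ that agree with $\n_0$ in all its finite coordinates. Take a finite subcover, and replace $G$ by the corresponding graphs $G(\n_0)$.
\end{proof}

For a set $J$ of rows of a square matrix, let $b(J)$ be the number of nonzero $|J|\times|J|$ minors in those rows.

\begin{lemma}\label{L-minors}
Let $n$ be sufficiently large, and let a symmetric unitary matrix of order $n$ have at least two nonzero entries in every column. Then $b(J)\geq\lfloor n^2/4\rfloor$ for some $J$.
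\end{lemma}

\begin{proof}
We may assume that $b(J)<n^2$ for all $J$. The number $b(J)$ counts the bases of the column matroid of the rows $J$. By unitarity it is unchanged when $J$ is replaced by its complement. A column is a loop of this matroid precisely when its support misses $J$, and a coloop precisely when its support lies in $J$. Otherwise we say that $J$ {\em splits} the column.

A set $J_0$ maximising $b$ splits every column. For suppose that column $j$ is a loop, and take $i$ in its support. Adding $j$ to a basis for $J_0$ gives a basis for $J_0\cup\{i\}$. There is a further basis, because $j$ is not a coloop for $J_0\cup\{i\}$, contradicting maximality. Coloops are excluded by taking complements.

Next we find a set of size $\lfloor n/2\rfloor$ that splits every column. Start with an empty set $X$ of rows. While some column has between $2$ and $|X|+\sqrt n$ nonzero entries outside $X$, add its support to $X$. Choosing one new row from each step gives a nonsingular triangular submatrix in the columns used. So, by symmetry, the product of the increments of $|X|$ is less than $n^2$.

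The quantity $|X|+\sqrt n$ at most doubles at each step. If it reached $64n^{2/3}$, then its ratio to $n^{2/3}$ would on the way take values in $[1,2)$, $[4,8)$ and $[16,32)$. There would thus be three disjoint groups of increments, each with sum, and hence product, exceeding $n^{2/3}$. So the process stops with $|X|<64n^{2/3}$.

Let $Y$ be the set of rows $i\notin X$ such that some column has $i$ as its only nonzero position outside $X$. Choose one such column for each $i\in Y$. Their restrictions to $X$ are nonzero and orthogonal, so $|Y|\leq|X|$. Every column is now either supported in $X\cup Y$, or has more than $\sqrt n$ nonzero entries outside $X\cup Y$. Choose $J$ uniformly among the sets of size $\lfloor n/2\rfloor$ that agree with $J_0$ on $X\cup Y$. Columns of the first kind are split. For large $n$, a column of the second kind fails to be split with probability at most $2(2/3)^{\sqrt n}<1/n$. Hence some such $J$ splits every column.

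Let the connected components of its matroid have ranks $r_i\geq1$ and coranks $s_i\geq1$, for $1\leq i\leq q$. A connected matroid of rank $r$ and corank $s$ has at least $rs+1$ bases (Dinolt \cite{Di}, Murty \cite{Mu}). Therefore
\[
b(J)\geq\prod_i(r_is_i+1)\geq\Big(\sum_ir_i\Big)\Big(\sum_is_i\Big)=\lfloor n^2/4\rfloor .
\]
For the second inequality, expand both sides and use $r_is_j+r_js_i\leq r_is_ir_js_j+1$. It is then enough that the term $1$ and the products of three or more of the $r_is_i$ should sum to at least $\binom q2$. This is clear for $q\neq3$, and holds for $q=3$ because $n>6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-sym}]
The upper bound comes from Theorem \ref{T-main}. Let $\mu\in\Ms^{(k)}$ and $B>\mu$. For some $G$ in Lemma \ref{L-families}, the set of values $M(G(\n))$ has nonempty $k$-th derived set. It suffices to show that $M(G)^2\geq\lfloor k^2/4\rfloor$ once $k$ exceeds an absolute constant, since we can then let $B$ decrease to $\mu$.

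Call a tail {\em idle} if its row of $U$ contains an entry $\pm u^e$. As $U$ is symmetric and unitary, $U=U_0\oplus U_1$, where $U_1$ belongs to the idle tails and has one nonzero entry in each row and column. Let $U_0$ have order $l$.

We first show that $l\geq k$. The matrix $W'=(I\oplus U_1)W$ has the pattern of a fixed permutation, its entries being $\pm u^{n_i+e}$ with fixed signs and fixed $e\geq1$. Eliminate the idle indices from
\[
\det(I+UW)=\det\big(I+(U_0\oplus I)W'\big).
\]
A cycle of the permutation consisting of idle indices gives a factor $1\pm u^e$, of measure $1$. On the other cycles, the entries between consecutive non-idle indices are multiplied together, up to sign. What is left is $\det(I+U_0W_0)$, where $W_0$ has a fixed permutation pattern and entries $\pm u^{e_1},\dots,\pm u^{e_l}$ with fixed signs. Each $e_j$ is a constant plus a sum of coordinates of $\n$.

So $M(G(\n))$ depends only on $(e_1,\dots,e_l)$. The map $\n\mapsto(e_1,\dots,e_l)$ is a continuous map of a compact space onto some $Z\subset\Nb^l$. By Lemma \ref{L-join}, the measure is therefore a continuous function $f$ on $Z$. By compactness $f(Z)^{(k)}\subset f(Z^{(k)})$, and $Z^{(l+1)}$ is empty. Hence $l\geq k$.

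Now suppose that exactly $t$ rows of $U_0$ have a single nonzero entry, and call these entries $f_1,\dots,f_t$. These rows form a direct summand. The complementary summand $V$, of order $l-t$, has at least two nonzero entries in each column. Let $\Delta$ be a nonzero minor of $V$, possibly the empty minor $1$. Its product with any subfamily of the $f_j$ is, up to sign, a minor of $U$. Take the subfamily having a pole at a given point, and apply Lemma \ref{L-core}: the polynomial $L\Delta$ vanishes there to order at least the size of the subfamily. By Lemma \ref{L-smyth} it follows that $M(L\Delta)\geq\be_1^t$.

For a set $J$ of rows of $V$, the Cauchy--Binet formula gives $|L|^2=\sum|L\Delta|^2$ on the unit circle, the sum being over the $|J|\times|J|$ minors in those rows. So by (\ref{E-super}),
\[
M(G)^2\geq\be_1^{2t}\,b(J).
\]
If $t\geq l/10$, then $\be_1^{2t}>l^2$ for large $l$. Otherwise apply Lemma \ref{L-minors} to $V$, evaluated at a transcendental point of the unit circle. For large $l$ this gives
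\[
M(G)^2\geq\be_1^{2t}\lfloor(l-t)^2/4\rfloor\geq\lfloor l^2/4\rfloor,
\]
where for $t\geq1$ we have used $0.9\,\be_1>1$.
\end{proof}

\section{Powers of Pisot numbers}\label{S-powers}

Not every Pisot number lies in $S_{\gra}$, as was shown in \cite{MS1}. However, all its large powers do, and they lie in derived sets of almost the highest order that Theorem \ref{T-main} permits.

\begin{proposition}
Let $\theta$ be a Pisot number. Then $\theta^n\in S_{\gra}$ for all large $n$, and the largest $k$ with $\theta^n\in T_{\gra}^{(k)}$ is $(2+o(1))\theta^n$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Theorem \ref{T-main}(c) gives $k\leq2\theta^n$. For the other direction, let $P_n$ be the minimal polynomial of $\theta^n$, of degree $d$, and write
\[
z^{1-d}P_n(z)=z-\frac1z-c_0-\sum_{j\geq1}c_jz^{-j}.
\]
The $c_j$ are integers, with $c_0=\theta^n+O(1)$ and $c:=\sum_{j\geq1}|c_j|=o(\theta^n)$.

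Put $z=u^{-2}$, so that $\delta x=z-1/z$. A branch of type II has $\delta m_H=1$. A ray joined to $v$ at its $j$th vertex has $\delta m_H=1-z^{-j}$. The same branch with two leaves added at the endvertex has $m_H=1/(x-u-m_{j-1})$, and so $\delta m_H=1+z^{-j}$ by (\ref{E-mplus}).

For large $n$, give a vertex $v$ exactly $c_0-c$ branches of type II and, for each $j\geq1$, exactly $|c_j|$ branches with $\delta m_H=1+\operatorname{sgn}(c_j)z^{-j}$. The resulting tree $G$ has $\delta(x-m_{G-v})=z^{1-d}P_n(z)$, and $G-v$ is cyclotomic. So $G$ is a Salem graph of measure $\theta^n$ with $2c_0-c$ tails, and Theorem \ref{T-main}(a) applies.
\end{proof}

\end{document}
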